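\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\M{\mathcal M}
\def\HH{\mathcal H}
\def\F{\mathcal F}
\def\R{\mathbb R}
\def\la{\lambda}
\def\WF{\operatorname{WF}}
\def\Im{\operatorname{Im}}
\def\vac{\mathrm{vac}}
\def\ip#1{\langle #1\rangle}

\title{Decomposing Hadamard States on Arbitrary Branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decompose Klein--Gordon two-point functions on a warped manifold into two-point functions on a brane, assuming neither symmetry nor analyticity. Every globally hyperbolic brane carries a family of states, one for each real squared mass, whose Kaluza--Klein superposition is a Hadamard state in every globally hyperbolic warped bulk over that brane. The same family works in bulks with walls or singular ends, for every semibounded self-adjoint boundary condition. We give a necessary and sufficient condition for any other family to produce a Hadamard state. For Minkowski and de Sitter branes we classify all invariant Hadamard two-point functions of the bulk and determine when they exist.
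\end{abstract}

\section{Introduction}

An observer confined to a leaf $\Y$ of a warped product $\M=\X\times_\omega\Y$ sees a free bulk field as a tower of fields. Their squared masses $\la$ run over the spectrum of an operator $L$ on $\X$, with eigenfunctions $\theta^{(i)}_\la$. For two-point functions this picture reads
\begin{equation}\label{formal}
W(x,y;x',y')=\sum_{\la,i}\theta^{(i)}_\la(x)\,\theta^{(i)}_\la(x')\,W_\la(y,y').
\end{equation}
Bertola, Bros, Gorini, Moschella and Schaeffer \cite{BBGMS} derived (\ref{formal}) from three hypotheses: invariance under a group so large that invariant kernels on $\Y$ depend only on a distance, analyticity in tuboids of complexified manifolds, and convergence of the integrals of $W$ against the modes. The first two exclude a generic brane, and the third has to be checked in each example.

We work instead with the Hadamard condition \cite{Rad}, which makes sense on any spacetime. For branes of dimension $d\ge2$ and any codimension we prove the following.
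\begin{itemize}
\item On \emph{every} globally hyperbolic warped product there is a Hadamard function of the form (\ref{formal}), with $W_\la$ depending on $\Y$ alone. The same $W_\la$ serve when $\X$ has walls or singularities (Theorem \ref{T1}).
\item A family $W_\la$ gives a Hadamard function exactly when its deviation from this reference family is absolutely integrable in $C^\infty$ against the K\"all\'en--Lehmann weight (Theorem \ref{T2}). In codimension one it is enough to test a single brane.
\item For Minkowski and de Sitter branes, \emph{every} invariant Hadamard function has the form (\ref{formal}), up to a classical term independent of $y,y'$. Convergence, analyticity along the brane and diagonality in the index $i$ become conclusions. Existence is decided by a positivity property of $L$ (Theorem \ref{T3} and Corollary \ref{C2}).
\end{itemize}

Several lines of work are close to ours. Hadamard states exist on globally hyperbolic spacetimes by the deformation argument of Fulling, Narcowich and Wald \cite{FNW}, which we shall make uniform in the mass. They have also been constructed on asymptotically anti-de Sitter spaces \cite{DF,GW,DM} and, for smooth timelike boundaries, with Dirichlet \cite{CS} and Robin \cite{CDJ} conditions. An unstable Robin condition on a flat half-space is treated in \cite{FPD}. Several of these papers allow metrics that are not warped, and they describe boundary or reflected singularities, which we do not. They depend, however, on the form of the boundary and of the boundary condition, while Theorem \ref{T1} does not. Nor do they decide which towers of brane states are Hadamard in the bulk.

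On de Sitter space, K\"all\'en--Lehmann representations are known for analytic two-point functions \cite{BM,LPSS}. The general one, for positive holomorphic kernels, is due to Neeb and \'Olafsson \cite{NO}. We derive it from a $C^\infty$ wave front condition instead. Invariant solutions of a single mass are studied in \cite{Allen,OS}, uniqueness in the presence of a Killing horizon in \cite{KW}, and the role of self-adjoint extensions in static dynamics in \cite{IW}. To our knowledge Theorems \ref{T1}--\ref{T3} are new.

Sections 1.1 and 1.2 show the difficulty in flat space. Section 2 treats arbitrary branes, Section 3 maximally symmetric ones, and Section 4 contains applications.

\subsection{A tower of thermal fields in flat space}

Let $\M=\R\times\Y$ be Minkowski space and let the bulk mass be $M>0$. Then $L=-\partial_x^2+M^2$, and the transverse momentum $\xi$ corresponds to $\la=\xi^2+M^2$. If each $W_\la$ is the vacuum of mass $\sqrt\la$, then (\ref{formal}) is the bulk vacuum.

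Now give the field of mass $\sqrt\la$ the temperature $\sqrt\la$. Each $W_\la$ is still Hadamard. The mode with spatial momentum $(\xi,\vec p\,)$ has the bounded occupation number
\[
\Big(\exp\sqrt{1+\vec p^{\;2}/(\xi^2+M^2)}-1\Big)^{-1},
\]
so (\ref{formal}) converges. This number does not decay along rays with $\xi\neq0$. The difference between $W$ and the vacuum is thus the Fourier transform of a positive measure of infinite mass, and $W$ is not Hadamard.

\subsection{The role of large masses}

Singularities travelling across the branes come from $\la\to\infty$, so conditions imposed at each fixed mass cannot control them. We need estimates that are uniform in $\la$. They must hold at every $\la$, since the spectral measure of $L$ may be singular, and also as $\la\to-\infty$, since $L$ may be unbounded below.

The example suggests where to find them. A mass is a momentum in one auxiliary flat dimension, as in Hadamard's method of descent. A single wave front set on $\Y\times\R$ therefore controls all masses at once.

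\section{Hadamard states on warped manifolds: existence and characterization}

Let $\Y$ be a globally hyperbolic spacetime of dimension $d\geq2$ and signature $(+,-,\dots,-)$. Let $(\X,g_\X)$ be a connected Riemannian manifold of dimension $n\ge1$, possibly incomplete; walls are regarded as ends of $\X$. Let $\omega>0$ and $V$ be smooth real functions on $\X$, for instance $V=M^2$. For the metric $\omega^2g_\Y-g_\X$ on $\M=\X\times\Y$ we have
\[
\omega^2(\square_\M+V)=\square_\Y+L,\qquad Lu=-\omega^{2-d}\operatorname{div}(\omega^d\nabla u)+\omega^2Vu .
\]
The operator $L$, with domain $C_c^\infty(\X)$, is symmetric in $\HH=L^2(\X,d\tilde v)$, where $d\tilde v=\omega^{d-2}dv_\X$. All smearings in $x$ use $d\tilde v$. The bulk is globally hyperbolic if and only if the metric $\omega^{-2}g_\X$ is complete \cite{BEE}.

\paragraph{Two-point functions.}
A \emph{positive kernel} is a bidistribution $W(\bar F,F')=\ip{KF,KF'}$, where $K$ is a distribution with values in a Hilbert space. Suppose that $(\square_\Y+L)K=0$. Then every $(\xi,\eta)\in\WF(K)$ is null, so its $\Y$-component $\eta$ is nonzero and causal. Hence $K$ and its derivatives can be restricted to $\{x\}\times\Y$, and to $\X\times\Sigma$ for any smooth spacelike Cauchy surface $\Sigma$ of $\Y$. The restrictions are norm limits of smearings with approximate delta functions.

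Let $\Phi$ and $\Pi$ be the restrictions to $\X\times\Sigma$ of $K$ and of its derivative along the future $g_\Y$-unit normal. We call $W$ a \emph{two-point function} if, for all $\Sigma$ and all real test functions $A,B$,
\begin{equation}\label{ccr}
\Im\ip{\Phi A,\Phi B}=\Im\ip{\Pi A,\Pi B}=0,\qquad 2\Im\ip{\Phi A,\Pi B}=\int AB .
\end{equation}
These are the commutation relations of \cite{BBGMS}. Two-point functions $W_\la$ of $\square_\Y+\la$, with maps $K_\la,\Phi_\la,\Pi_\la$, are defined in the same way.

A positive kernel is \emph{one-sided} if $\WF(K)$ consists of future causal covectors. A one-sided two-point function is called \emph{Hadamard}. On a globally hyperbolic spacetime this is equivalent to the usual definition, by Strohmaier, Verch and Wollenberg \cite{SVW}. In general it gives the usual Hadamard form near each point.

A \emph{cutoff} $\psi$ will be a real test function supported in a chart of $\Y$ in which $\partial_0$ is future timelike. Put $\psi_\eta=\psi e^{-i\eta\cdot y}$. A positive kernel on $\Y$ is one-sided if and only if, for all cutoffs,
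\begin{equation}\label{half}
\|K\psi_\eta\|=O(|\eta|^{-\infty})\quad\text{in the half-space }\eta_0\le0 .
\end{equation}

\paragraph{Transverse modes.}
A \emph{resolution} of $L$ is a positive-operator-valued measure $E$ on $\R$, acting in $\HH$ and commuting with complex conjugation, such that $E(\R)=1$ and
\begin{equation}\label{res}
\mu_{u,Lv}=\la\,\mu_{u,v},\qquad\text{where } \mu_{u,v}=\ip{u,E(\cdot)v},\quad u,v\in C_c^\infty(\X).
\end{equation}
The spectral measure of any real self-adjoint extension is an example. Extensions in a larger Hilbert space, which describe degrees of freedom on a wall, are also allowed. Write $\mu_u=\mu_{u,u}$ and $\la_\pm=\max(\pm\la,0)$. We call $E$ \emph{tame} if
\[
\int e^{T\sqrt{\la_-}}\,d\mu_u<\infty\qquad\text{for all $T>0$ and }u\in C_c^\infty(\X).
\]

For bounded $\phi$ of compact support, the kernel $e_\phi(x,x')$ of $\int\phi\,dE$ is smooth. Indeed, by (\ref{res}) every power of the elliptic operator $L_x+L_{x'}$ maps it to the kernel of a bounded operator. We define the measure $\rho_x$ by $\int\phi\,d\rho_x=e_\phi(x,x)$. This is the weight $\sum_i|\theta^{(i)}_\la(x)|^2$ of \cite{BBGMS}. For $\chi\in C_c^\infty(\X)$ and any orthonormal basis $(e_j)$ of $\HH$ we have
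\begin{equation}\label{rho}
\rho_\chi:=\int|\chi(x)|^2\rho_x\,d\tilde v(x)=\sum_j\mu_{\chi e_j},\qquad \mu_{\chi u}\le\|u\|^2\rho_\chi .
\end{equation}

Given a measurable family of two-point functions $W_\la$, the precise form of (\ref{formal}) is
\begin{equation}\label{diag}
W(\bar u\otimes f,\,v\otimes f')=\int W_\la(f,f')\,d\mu_{u,v}(\la).
\end{equation}
We say that it \emph{converges} if $\int\|K_\la f\|^2d\mu_u<\infty$ for all test functions $u,f$.

\begin{theo}\label{T1}
Every globally hyperbolic $\Y$ carries a measurable family $(W^0_\la)_{\la\in\R}$ of Hadamard functions with the following property. For all $\X,\omega,V$ and every tame resolution, (\ref{diag}) converges to a Hadamard function on $\M$. Tame resolutions exist whenever $\M$ is globally hyperbolic or $L$ is bounded below.
\end{theo}

In particular, on a globally hyperbolic warped product every Hadamard function has the form (\ref{diag}) up to a smooth kernel.

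\begin{theo}\label{T2}
Let $E$ be tame and let $(W_\la)$ be a measurable family of two-point functions. The following are equivalent.
\begin{itemize}
\item[a)] The integral (\ref{diag}) converges to a Hadamard function on $\M$.
\item[b)] For each $\chi\in C_c^\infty(\X)$, the integral $\int W_\la\,d\rho_\chi$ converges to a one-sided kernel on $\Y$.
\item[c)] $W_\la-W_\la^0$ is smooth for $E$-almost every $\la$, and for all $\chi$, all $k$ and all compact $B\subset\Y$,
\[
\int\|W_\la-W^0_\la\|_{C^k(B\times B)}\,d\rho_\chi(\la)<\infty .
\]
\end{itemize}
In that case the restriction of $W$ to any brane is $W(x,\cdot\,;x,\cdot)=\int W_\la\,d\rho_x(\la)$.
\end{theo}

Thus contributions of different masses can never produce a Hadamard state by cancelling one another.

\subsection{Convergence and commutation relations}

We shall use the fact that a finite, lower semicontinuous seminorm on $C_c^\infty$ is continuous. If (\ref{diag}) converges, this applies to $(\int\|K_\la f\|^2d\mu_u)^{1/2}$ in each of $u$ and $f$. The kernel theorem then gives a distribution $W$. It is positive because the entrywise product of positive matrices is positive, and it solves the field equation by (\ref{res}).

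Let $f_\epsilon$ be a sequence approximating a layer $\delta_\Sigma\, a$ or its normal derivative. Then $K(u\otimes f_\epsilon)$ is a Cauchy sequence, and $K_\la f_\epsilon$ converges for each $\la$. By Fatou's lemma the latter convergence also holds in $L^2(\mu_u)$. Therefore
\begin{equation}\label{trace}
\ip{\Phi(u\otimes a),\Pi(v\otimes b)}=\int\ip{\Phi_\la a,\Pi_\la b}\,d\mu_{u,v},
\end{equation}
and likewise for the other pairs. For real $u,v$ the measure $\mu_{u,v}$ is real with total mass $\ip{u,v}$, so (\ref{ccr}) holds. \emph{A convergent integral (\ref{diag}) is therefore always a two-point function.}

\begin{lemma}\label{L1}
Let $\phi\geq0$ be a Borel function with $\int\phi\,d\mu_u<\infty$ for all $u\in C_c^\infty(\X)$. For each $\chi$ there is a $k$ such that $\int\phi(\la)(1+|\la|)^{-2k}d\rho_\chi<\infty$.
\end{lemma}

\begin{proof}
The seminorm $(\int\phi\,d\mu_u)^{1/2}$ is continuous. It is thus bounded by some Sobolev norm $C\|u\|_{H^r}$ for $u$ supported in a fixed compact neighbourhood of $\operatorname{supp}\chi$. A parametrix of $L^k$ gives $\chi=L^kA_1+A_2$, with operators of orders $-2k$ and $-\infty$ localized in that neighbourhood. For $2k>r+n/2$ both are Hilbert--Schmidt from $\HH$ to $H^r$. Take a basis $e_j\in C_c^\infty(\X)$. By (\ref{res}),
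\[
\mu_{\chi e_j}\le2\la^{2k}\mu_{A_1e_j}+2\mu_{A_2e_j},
\]
and it remains to sum over $j$.
\end{proof}

\subsection{A family of states uniform in the mass}

\begin{lemma}\label{L2}
There is a measurable family of two-point functions $W^0_\la$ on $\Y$ with the following property. For each compact set there is a $T$ such that, for every cutoff $\psi$ supported in that set and all $\la\in\R$,
\begin{equation}\label{U}
\|K^0_\la\psi_\eta\|\le e^{T\sqrt{\la_-}}\times
\begin{cases}C(1+|\eta|)^{p}&\text{for some $p$ and all }\eta,\\
C_N(1+|\eta|)^{-N}&\text{for all $N$, if }\eta_0\le0 .\end{cases}
\end{equation}
The constants do not depend on $\la$.
\end{lemma}

\begin{proof}
\emph{Ultrastatic branes.} Let $\Y=\R\times\Sigma$ with $\Sigma$ complete, and let $A=-\triangle_\Sigma\ge0$. For $a\in\R$ define $v(t,a)$ by
\[
\partial_t^2v+av=0,\qquad v(0,a)=(2\varepsilon)^{-1/2},\qquad \partial_tv(0,a)=i(\varepsilon/2)^{1/2},\qquad \varepsilon=\max(a,1)^{1/2}.
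\]
Put $K_\la^0f=\int v(t,A+\la)f(t,\cdot)\,dt\in L^2(\Sigma)$. This solves the field equation. It satisfies (\ref{ccr}) at $t=0$, and hence on every Cauchy surface.

Take a product cutoff $\psi=\alpha(t)\beta(\vec y)$. Then $K_\la^0\psi_\eta=b(\eta_0,A+\la)\beta_{\vec\eta}$, where
\[
b(\eta_0,a)=\int v(t,a)\alpha(t)e^{-i\eta_0t}dt .
\]
For $a\ge1$ this equals $(2\sqrt a)^{-1/2}\hat\alpha(\eta_0-\sqrt a)$. For $\la\le a<1$, each time derivative of $v$ is $O(e^{T\sqrt{\la_-}})$ on $\operatorname{supp}\alpha$, and we can integrate by parts. This gives the first bound in (\ref{U}). For $\eta_0\le0$ and $a\ge\la$ it also gives
\[
|b(\eta_0,a)|\le C_Ne^{T\sqrt{\la_-}}(1+|\eta_0|+\sqrt{a_+})^{-N}.
\]
Since $\sqrt{a-\la}\le\sqrt{a_+}+\sqrt{\la_-}$, we obtain
\[
\|K^0_\la\psi_\eta\|\le C_Ne^{(T+1)\sqrt{\la_-}}(1+|\eta_0|)^{-N}\|(1+A)^{-N}\beta_{\vec\eta}\| .
\]
By local elliptic regularity and duality, the last norm is at most $C\|\beta_{\vec\eta}\|_{H^{-2N}}\le C'(1+|\vec\eta\,|)^{-2N}$. Thus (\ref{U}) holds for product cutoffs.

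\emph{Propagation.} Let $U$ be a causally convex neighbourhood of a Cauchy surface in a globally hyperbolic $\Y$. Suppose that (\ref{U}) holds on $U$ for a collection of cutoffs $\psi''$ such that, near each point of $U$, one of them equals $1$. We show that the extension of $K^0_\la$ as a solution satisfies (\ref{U}) for every cutoff on $\Y$.

Let $D_\la$ be the retarded minus advanced propagator. Let $\vartheta$ pass from $0$ to $1$ between two Cauchy surfaces in $U$. The extension is $K^0_\la S_\la f$, where $S_\la f=[\square_\Y,\vartheta]D_\la f\in C_c^\infty(U)$.

Let $\tilde D$ be the propagator of $\square_\Y-\partial_s^2$ on the globally hyperbolic spacetime $\Y\times\R$. Uniqueness of retarded and advanced solutions gives $\tilde D(f e^{ims})=e^{ims}D_{m^2}f$ for every complex $m$. Hence
\[
S_{m^2}(y',y)=\int\tau(y',y,s)e^{ims}ds,
\]
where $\tau$ is the kernel of $[\square_\Y,\vartheta]\tilde D$ at $(y',0;y,s)$. For cutoffs $\psi'$ and $\psi$, the distribution $\psi'(y')\psi(y)\tau$ has compact support, by causality. Its Fourier transform at $(-\eta',\eta,-m)$ is
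\[
c(\eta',\eta,m)=\int e^{i\eta'\cdot y'}\psi'(y')\,(S_{m^2}\psi_\eta)(y')\,dy' .
\]

The wave front set of $\tilde D$ consists of pairs $(k',-k)$, where $k'$ and $k$ are nonzero null covectors related by the geodesic flow \cite{DH,Rad}. Their $\Y$-components are nonzero, causal and equally time-oriented. So $\eta_0\eta_0'>0$ in every singular direction of $c$. These directions form a compact set. For large $C$ they therefore satisfy $|m|<C|\eta|$ and lie over the open cone
\[
\Gamma=\{\eta_0\eta'_0>0,\quad C^{-1}|\eta|<|\eta'|<C|\eta|\}.
\]
It follows that, \emph{uniformly in real $m$}, the function $c$ is polynomially bounded in $(\eta',\eta)$ and rapidly decreasing outside $\Gamma$.

For imaginary $m$, choose $\zeta\in C_c^\infty(\R)$ equal to $1$ near the $s$-support of $\psi'\psi\tau$. The function $\zeta(s)e^{ims}$ is a superposition of real frequencies whose weight has $L^1$ norm at most $Ce^{T|m|}$. The same bounds thus hold with the additional factor $e^{T|m|}$, where $T$ depends only on the supports.

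Finally take a finite partition of unity $\psi'$ on the compact set that contains the supports of all $S_\la\psi_\eta$, with $\psi''=1$ on $\operatorname{supp}\psi'$. Fourier inversion gives
\[
K^0_\la S_\la\psi_\eta=\sum_{\psi'}(2\pi)^{-d}\int c(\eta',\eta,\sqrt\la)\,K^0_\la\psi''_{\eta'}\,d\eta' .
\]
The contribution from outside $\Gamma$ decreases rapidly in $\eta$, and that from $\Gamma$ is polynomially bounded. If $\eta_0\le0$, then on $\Gamma$ we have $\eta_0'<0$ and $|\eta'|>|\eta|/C$, so this contribution also decreases rapidly. This proves (\ref{U}).

\emph{Deformation.} For any $\Y$ there are a globally hyperbolic $\Y'$ and an ultrastatic $\Y''$ with complete slices, such that $\Y'$ shares a causally convex neighbourhood of a Cauchy surface with $\Y''$, and another with $\Y$ \cite{FNW,FV}. Apply the propagation step twice. Every step preserves measurability in $\la$.
\end{proof}

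\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

\emph{The reference family satisfies b).} We have $K_\la^0\square_\Y^j\psi_\eta=(-\la)^jK^0_\la\psi_\eta$. Moreover $\square_\Y^j\psi_\eta$ is a finite sum of polynomials in $\eta$ times functions $\tilde\psi_\eta$ with $\operatorname{supp}\tilde\psi\subset\operatorname{supp}\psi$. So (\ref{U}) holds with an extra factor $(1+|\la|)^{-j}$, for any $j$ and with the same $T$. Lemma \ref{L1} with $\phi=e^{2T\sqrt{\la_-}}$ now gives convergence and (\ref{half}).

\emph{b) implies a).} By (\ref{rho}) the integral (\ref{diag}) converges. For $\chi$ supported in a chart,
\[
\|K(\chi e^{-i\xi\cdot x}\otimes\psi_\eta)\|^2\le C\int\|K_\la\psi_\eta\|^2d\rho_\chi ,
\]
with $C$ independent of $\xi$. So $\WF(K)$ contains no $(\xi,\eta)$ with $\eta_0<0$. Its elements are null, and hence future directed.

\emph{a) implies b).} By a partition of unity we may suppose that $\chi$ is supported in a coordinate cube. Use in (\ref{rho}) the Fourier basis of the cube, divided by the square root of the density. Then
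\[
\int\|K_\la\psi_\eta\|^2d\rho_\chi=\sum_{j\in\mathbb Z^n}\|K(\tilde\chi e^{-ij\cdot x}\otimes\psi_\eta)\|^2
\]
for a fixed test function $\tilde\chi$. The closed cone $\{(\xi,\eta):\eta_0\le0\}$ does not meet $\WF(K)$, so the terms decrease rapidly in $(j,\eta)$ there. This gives (\ref{half}). The case $\eta=0$ gives convergence.

\emph{b) implies c).} The difference $R_\la=W_\la-W^0_\la$ is symmetric, because both terms have the same commutator. For a cutoff $\psi$ put $a_\la(\eta)=\|K_\la\psi_\eta\|+\|K^0_\la\psi_\eta\|$, and define $a'_\la$ from a second cutoff $\psi'$. The norms of these functions in $L^2(\rho_\chi)$ are polynomially bounded in $\eta$ and rapidly decreasing for $\eta_0\le0$. The Schwarz inequality and the symmetry of $R_\la$ give
\[
|R_\la(\psi_\eta,\psi'_{\eta'})|\le\min\{a_\la(-\eta)\,a'_\la(\eta'),\ a_\la(\eta)\,a'_\la(-\eta')\}.
\]
In one of these two products the longer of the two arguments has a nonpositive time component. Hence
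\[
\int|R_\la(\psi_\eta,\psi'_{\eta'})|\,d\rho_\chi(\la)\le C_N(1+|\eta|+|\eta'|)^{-N}\qquad\text{for all }\eta,\eta',N .
\]
Multiply by $(1+|\eta|+|\eta'|)^k$ and integrate over $\eta,\eta'$. Tonelli's theorem and Fourier inversion yield c).

\emph{c) implies b).} The kernel $\int W_\la\,d\rho_\chi$ differs from $\int W_\la^0\,d\rho_\chi$ by a smooth function.

\emph{Restriction to a brane.} Let $u_\epsilon$ be a sequence approximating $\delta_x$. Put $\phi(\la)=\|K_\la f\|^2$, and let $\phi_N$ be its truncation to the set $|\la|+\phi\le N$. Since $e_{\phi_N}$ is smooth, $\int\phi_N\,d\mu_{u_\epsilon}\to\int\phi_N\,d\rho_x$. The seminorms $(\int(\phi-\phi_N)d\mu_u)^{1/2}$ tend to zero and are dominated by $\|K(u\otimes f)\|$, for which $(u_\epsilon)$ is Cauchy. They therefore tend to zero uniformly in $\epsilon$. Thus $\|K(\delta_x\otimes f)\|^2=\int\phi\,d\rho_x$.

\emph{Existence of tame resolutions.} If $L$ is bounded below, take the Friedrichs extension. Suppose instead that $\M$ is globally hyperbolic. Since $L$ is real, it has a real self-adjoint extension $\hat L$, by von Neumann's argument \cite{RS}. The solution of $\ddot u+Lu=0$ with data $(u_0,0)$, $u_0\in C_c^\infty(\X)$, stays in $C_c^\infty(\X)$ because $\omega^{-2}g_\X$ is complete. For bounded $I$ it follows that $E(I)u(t)=\cos(t\sqrt{\hat L})E(I)u_0$. Hence
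\[
\int_{\la<0}\cosh^2\big(t\sqrt{\la_-}\big)\,d\mu_{u_0}\le\|u(t)\|^2<\infty
\]
for every $t$. Both theorems are proved. \qed

\begin{coro}\label{C1}
Let $\X$ be an interval, let $E$ be the spectral measure of a semibounded real self-adjoint extension, and let (\ref{diag}) converge. If the restrictions of $K$ and $\partial_xK$ to one brane $\{x_0\}\times\Y$ are one-sided, then $W$ is Hadamard on all of $\M$.
\end{coro}

\begin{proof}
Let $\varphi_0,\varphi_1$ solve $L\varphi=\la\varphi$ with data $(1,0)$ and $(0,1)$ at $x_0$. The Weyl--Kodaira expansion \cite{DS} writes the kernel of $dE$ as $\sum_{a,b}\varphi_a(x)\varphi_b(x')\,d\sigma_{ab}(\la)$, with a positive matrix measure $\sigma$. The Liouville transformation and Gronwall's inequality bound the $\varphi_a$ on compact sets, uniformly for $\la$ bounded below. So $\rho_\chi\le C(\sigma_{00}+\sigma_{11})$. By Fatou's lemma,
\[
\int\|K_\la f\|^2d\sigma_{aa}\le\|(\partial_x^aK)(x_0,f)\|^2,\qquad a=0,1 .
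\]
Condition b) follows.
\end{proof}

Propagation of singularities alone does not give this result, since many null geodesics never meet the chosen brane.

\section{Warped manifolds with maximally symmetric branes}

Let $\Y$ now be Minkowski space or de Sitter space of unit radius, and let $G$ be its connected isometry group. We denote by $W^\vac_\la$ the Wightman or the Bunch--Davies vacuum, respectively. Its size at small mass is measured by
\[
\gamma(\la)=\begin{cases}1&\text{Minkowski, }d\ge3,\\ 1+\max(0,-\log\la)&\text{Minkowski, }d=2,\\ 1+1/\la&\text{de Sitter},\end{cases}
\]
with $\gamma(0)=\infty$ in the last two cases. The manifold $\X$ is arbitrary, and no boundary condition is imposed.

\begin{theo}\label{T3}
The $G$-invariant Hadamard functions on $\M$ are exactly the kernels
\begin{equation}\label{class}
W(x,y;x',y')=\int_{[0,\infty)}W_\la^\vac(y,y')\,E(d\la;x,x')+c(x,x'),
\end{equation}
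understood as in (\ref{diag}), where
\begin{itemize}
\item[i)] $E$ is a resolution of $L$ supported in $[0,\infty)$, with $\int\gamma\,d\mu_u<\infty$ for all $u\in C_c^\infty(\X)$;
\item[ii)] $c$ is a smooth real positive kernel on $\X$ with $L_xc=L_{x'}c=0$.
\end{itemize}
The pair $(E,c)$ is uniquely determined by $W$.
\end{theo}

The term $c$ is the covariance of a classical random solution that is constant along the branes.

\subsection{Invariant kernels on the brane}

We first recall the vacua \cite{BM}. On de Sitter space write $y=(\sinh t,\ \mathbf n\cosh t)$ and $z=-y\cdot y'$. Define $\Delta_\pm$ by $\Delta_++\Delta_-=d-1$ and $\Delta_+\Delta_-=\la$, and put
\begin{equation}\label{F}
F_\la(z)={}_2F_1\Big(\Delta_+,\Delta_-;\frac d2;\frac{1+z}2\Big)=\sum_{k\ge0}\frac{q_k(\la)}{k!\,(d/2)_k}\Big(\frac{1+z}2\Big)^k,
\end{equation}
where $q_k(\la)=\prod_{j=0}^{k-1}(\la+j(j+d-1))$. For $-\pi<\Im t<0<\Im t'<\pi$, the variable $z$ avoids the cut $[1,\infty)$, and $|1-z|\ge\frac12(\Im(y-y'))^2$. So for every real $\la$ the function $F_\la(z)$ has a distributional boundary value $\F_\la(y,y')$. It is an invariant bisolution, and $\eta_0\le0\le\eta_0'$ on its wave front set. For $\la>0$,
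\[
W_\la^\vac=C_\la\F_\la,\qquad C_\la=\frac{\Gamma(\Delta_+)\Gamma(\Delta_-)}{(4\pi)^{d/2}\Gamma(d/2)}>0 .
\]
Here $\la C_\la$ has a positive limit as $\la\to0$, and $C_\la\le C\gamma(\la)e^{-3\sqrt\la}$ by Stirling's formula. Note that $\F_0=1$.

In both geometries $K^\vac_\la$ extends holomorphically to times $t+is$ with $0<s<1$. Its squared norm there is the Green function of $-\triangle+\la$, on $\R^d$ or $S^d$, at distance $2s$. The heat kernel representation of this Green function gives
\begin{equation}\label{tube}
\|K^\vac_\la(t+is,\cdot)\|^2\le C\gamma(\la)s^{-d}.
\end{equation}
Together with the field equation, this implies $\|K_\la^\vac f\|^2\le C_{f,k}\gamma(\la)(1+\la)^{-k}$ for every $k$.

\begin{lemma}\label{L3}
Every $G$-invariant one-sided positive kernel on $\Y$ has the form $c+\int_{[0,\infty)}W^\vac_\la d\mu$, with a constant $c\geq0$ and a positive measure $\mu$ such that $\int_{[0,1]}\gamma\,d\mu<\infty$.
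\end{lemma}

No field equation is assumed here.

\begin{proof}[Proof for Minkowski space]
By the Bochner--Schwartz theorem, $\|K\psi_\eta\|^2=\int|\hat\psi(\eta-p)|^2dm(p)$ for a Lorentz invariant positive Radon measure $m$. By (\ref{half}), balls of a fixed small radius centred in $\eta_0\le0$ have measure $O(|\eta|^{-\infty})$.

Let $p$ lie outside the closed future cone. Then $p$ is negative on some future null vector. The boost of large rapidity $s$ in that direction maps a small ball $B$ around $p$ into $\{\eta_0\le-e^s/C,\ |\eta|\le Ce^s\}$. This set is covered by $O(e^{ds})$ of the previous balls, so $m(B)=0$.

Thus $m$ is supported in the closed future cone, and its usual decomposition over orbits \cite{RS} gives the formula. For $d=2$, local finiteness of $m$ at the origin excludes the two light rays and gives the logarithmic condition.
\end{proof}

\begin{proof}[Proof for de Sitter space]
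\emph{Reduction to one mass.} The group $G$ acts unitarily on the closure of the range of $K$. The vectors $Kf$ are smooth, and the Casimir operator acts on them by $Kf\mapsto-K\square_\Y f$. It is essentially self-adjoint on smooth vectors \cite{NS}, and its spectral projections commute with $G$. The nuclear spectral theorem \cite{GV} gives $K=\int^\oplus K_\la\,d\nu(\la)$, with Hilbert-space-valued distributions $K_\la$.

Testing on countable dense sets shows that, for almost every $\la$, the kernel of $K_\la$ is invariant and $(\square_\Y+\la)K_\la=0$. By (\ref{half}) and Tonelli's theorem we also have, for almost every $\la$,
\[
\int_{\eta_0\le0}|\eta|^N\|K_\la\psi_\eta\|^2d\eta<\infty
\]
for all $N$ and for a countable family of cutoffs covering $\Y$. So $\eta_0\geq0$ on $\WF(K_\la)$. Since this set is null, $K_\la$ is one-sided. Fix such a $\la\in\R$ and call the corresponding kernel $w$.

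\emph{The kernel $w$ is a multiple of $\F_\la$.} If $(y,\eta;y',\eta')\in\WF(w)$, then each of $-\eta$ and $\eta'$ is future causal or zero. Invariance gives $\eta(Z(y))+\eta'(Z(y'))=0$ for every Killing field $Z$, so neither covector vanishes. At $y'=-y$ this relation reads $\eta=\eta'$ in the ambient space, which is impossible. Hence $w$ is smooth near antipodal pairs, and it can be restricted to $y=y_0$. Put
\[
a=w(y_0,-y_0),\qquad r=(w-a\F_\la)(y_0,\cdot).
\]
Then $r$ is a solution with future-directed wave front set, invariant under the stabilizer $H=SO_0(1,d-1)$ of $y_0$. It is smooth near $-y_0$ and vanishes at that point.

On each component of $\{-1<z<1\}$, invariance makes $r$ a function of $z$ satisfying
\[
(z^2-1)r''+dz\,r'+\la r=0 .
\]
Since $d\ge2$, the only solutions bounded at $z=-1$ are multiples of $F_\la$, and $F_\la(-1)=1$. So $r=0$ on this region. The Cauchy data of $r$ on a great sphere through $\pm y_0$ are therefore supported at $y_0$. It follows that $r=D_\la j$, for a distribution $j$ supported at $y_0$.

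Suppose that $r\neq0$. Choose $j$ of minimal order $k$, and let $P$ be its leading symbol, a homogeneous polynomial on $T^*_{y_0}\Y$. For $h\in H$ we have $D_\la(hj-j)=0$. Thus $hj-j=(\square_\Y+\la)j'$, where $j'$ is supported in $J^+(y_0)\cap J^-(y_0)=\{y_0\}$. Comparing leading symbols shows that $P$ is $H$-invariant on the null cone.

Boosts rescale null covectors. So if $k\geq1$, then $P$ vanishes on the cone and is divisible by the symbol of $\square_\Y$. The order of $j$ could then be lowered, contrary to its choice. Thus $k=0$, and $r$ is a multiple of $D_\la\delta_{y_0}$. This distribution is real and singular, so its wave front set contains past-directed covectors. This is a contradiction. Hence $r=0$, and $w=a\F_\la$ by transitivity.

\emph{The sign of $\la$.} Suppose that $a\ne0$. The average of $F_\la(z)$ over $\mathbf n,\mathbf n'$ is holomorphic in $(t,t')$, and it equals $1$ at $(-i\pi/2,i\pi/2)$, where $z=-1$. Its boundary value is therefore nonzero. So $K_\la f\neq0$ for some rotation invariant $f$. For such $f$ we have $\square_\Y f=\sum_iZ_i^2f$, where the $Z_i$ are the boosts. By invariance,
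\[
\la\|K_\la f\|^2=\sum_i\|K_\la Z_if\|^2\ge0 .
\]
Thus $\la\geq0$, and positivity gives $a=a(\la)\geq0$.

Now take $c=a(0)\nu(\{0\})$, and $d\mu=a(\la)C_\la^{-1}d\nu$ on $(0,\infty)$. For small $\la$ and $\int f\neq0$ we have $W^\vac_\la(\bar f,f)\geq C/\la$ with $C>0$. Near any $\la>0$ some $W^\vac_\la(\bar f,f)$ is bounded away from zero, by continuity. Hence $\int_{[0,1]}\gamma\,d\mu<\infty$.
\end{proof}

Let $\mathcal S$ be the set of spacelike pairs in the Minkowski case, and the set $\{-1<z<-\frac12\}$ in the de Sitter case. On $\mathcal S$ each $W_\la^\vac$ is a real function of the distance.

\begin{lemma}\label{L4}
Let $c\in\mathbb C$, and let $\sigma$ be a complex Radon measure on $[0,\infty)$ with $\int\gamma\,(1+\la)^{-1}d|\sigma|<\infty$. Then $c+\int W^\vac_\la d\sigma$ is continuous on $\mathcal S$. If it vanishes there, then $c=0$ and $\sigma=0$.
\end{lemma}

\begin{proof}
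In Minkowski space, continuity follows from the exponential decay in $\sqrt\la$ at spacelike separation. The kernel is a boundary value from the tube, so if it vanishes on an open set it vanishes everywhere. Its Fourier transform then gives the claim.

In de Sitter space the kernel is $\int F_\la(z)\,d\nu$, with $\nu=c\delta_0+C_\la\sigma$. We have $q_k(\la)\le((\sqrt\la+d)_k)^2$ and $(d/2)_k\ge k!$. So for $|1+z|\le\frac12$ the series (\ref{F}) is absolutely bounded by $4^{\sqrt\la+d}$, and it can be integrated term by term. If the result vanishes, then $\int q_k\,d\nu=0$ for all $k$, so all moments of $\nu$ vanish. The function $\int\cos(s\sqrt\la)\,d\nu$ is analytic for $|\Im s|<3$ and has zero Taylor series at $s=0$. Hence $\nu=0$. Since $\sigma$ has no atom at $0$, we get $c=0$ and $\sigma=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3} and the existence criterion}

Let $W$ be an invariant Hadamard function. For each $u\in C^\infty_c(\X)$, Lemma \ref{L3} applies to $f\mapsto K(u\otimes f)$ and yields a pair $(\mu_u,c_u)$. The derivation of (\ref{trace}) with $u=v$ did not use finiteness of $\mu_u$, and the constant does not contribute to $\Pi$. So the last relation in (\ref{ccr}), extended bilinearly to $\bar u\otimes b$ and $u\otimes b$, gives
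\[
\mu_u(\R)+\mu_{\bar u}(\R)=2\|u\|^2 .
\]
In particular $\int\gamma\,d\mu_u<\infty$. Polarization gives pairs $(\mu_{u,v},c_{u,v})$ representing $W(\bar u\otimes\cdot\,,v\otimes\cdot)$. By Lemma \ref{L4} they are unique, and hence sesquilinear in $(u,v)$. The field equation and Lemma \ref{L4} give
\[
\mu_{u,Lv}=\la\mu_{u,v},\qquad c_{u,Lv}=0 .
\]

Let $u,v$ be real. The first relation in (\ref{ccr}) says that $\Im c_{u,v}+\int W_\la^\vac\,d\Im\mu_{u,v}$ vanishes at the pairs in $\mathcal S$ with $t=t'=0$. It depends only on the distance, so it vanishes on all of $\mathcal S$. By Lemma \ref{L4}, $\mu_{u,v}$ and $c_{u,v}$ are real. Now (\ref{ccr}) and (\ref{trace}) give $\mu_{u,v}(\R)=\ip{u,v}$. Hence the measures $\mu_{u,v}$ come from a resolution $E$ satisfying i).

The bound $c_u|\int f|^2\le\|K(u\otimes f)\|^2$ shows that $c$ is a distribution. It is smooth because $L_x+L_{x'}$ is elliptic. This proves ii).

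Conversely, let $E$ satisfy i). Apply Lemma \ref{L1} with $\phi=\gamma$ and use (\ref{tube}). For large $k$, the distribution $\int^\oplus(1+\la)^{-k}K^\vac_\la\,d\rho_\chi$ is the boundary value of a function holomorphic in $t+is$, with norm $O(s^{-d/2})$. Therefore $\eta_0\ge0$ on its wave front set \cite{Hor}. By $G$-invariance this set is future causal. Applying $(1-\square_\Y)^k$ gives condition b) of Theorem \ref{T2}. Finally, adding $c$ preserves positivity, the field equation, (\ref{ccr}) and the wave front set. \qed

\medskip
The existence question now reduces to a property of the quadratic form
\[
Q(v)=\ip{v,Lv}=\int_\X\big(|\nabla v|^2+V|v|^2\big)\,\omega^d\,dv_\X,\qquad v\in C_c^\infty(\X).
\]

\begin{coro}\label{C2}
For a Minkowski brane with $d\geq3$, an invariant Hadamard function exists if and only if $Q\ge0$. For a de Sitter brane, one exists if and only if $Q$ is subcritical, meaning that for each $u\in C_c^\infty(\X)$ there is a $C_u>0$ with
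\begin{equation}\label{sub}
|\ip{u,v}|^2\le C_u\,Q(v)\qquad\text{for all }v\in C_c^\infty(\X).
\end{equation}
For either kind of brane and any $d\ge2$, if $\M$ is globally hyperbolic or $L$ is essentially self-adjoint, then the only possible $E$ in (\ref{class}) is the spectral measure of the closure $\bar L$. In that case $W$ is unique up to $c$.
\end{coro}

\begin{proof}
If $E$ satisfies i), then $Q(v)=\int\la\,d\mu_v\ge0$. In the de Sitter case we also have
\[
|\ip{u,v}|^2\le\int\la^{-1}d\mu_u\int\la\,d\mu_v ,
\]
which is (\ref{sub}).

Conversely, if $Q\geq0$, take the spectral measure of the Friedrichs extension $L_F$. This settles the Minkowski case. Inequality (\ref{sub}) implies $Q\ge0$ and extends to the form domain of $L_F$. With $v=(L_F+\epsilon)^{-1}u$ it gives $\int(\la+\epsilon)^{-1}d\mu_u\le C_u$. Letting $\epsilon\to0$ proves i).

If $\omega^{-2}g_\X$ is complete, a semibounded $L$ is essentially self-adjoint \cite{Shubin}. In both cases of the last assertion, $(L+\epsilon)C_c^\infty(\X)$ is therefore dense for every $\epsilon>0$. Then (\ref{res}) gives $\int(\la+\epsilon)^{-1}dE=(\bar L+\epsilon)^{-1}$, which determines $E$.
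\end{proof}

\section{Applications}

\subsection{De Sitter branes in Minkowski and de Sitter bulks}

Suppose that $V\ge0$. If $V\not\equiv0$, then (\ref{sub}) follows from the local Poincar\'e inequality. If $V=0$ and $\X$ is an interval with arc length $x$, then (\ref{sub}) holds \emph{exactly when $\int\omega^{-d}dx$ converges at one end at least}. To see this, use the variable $r=\int\omega^{-d}dx$, in which $Q(v)=\int|\partial_rv|^2dr$. A finite endpoint bounds $|v(r)|^2$ locally by a multiple of $Q(v)$. If $r$ covers the whole line, there are functions equal to $1$ on any given compact set with $Q$ arbitrarily small.

The exterior of a light cone in $(d+1)$-dimensional Minkowski space has $\omega=x$ on $(0,\infty)$, and it is globally hyperbolic. For every $M\ge0$, the vacuum is thus the only Lorentz invariant Hadamard function on this region, up to $c$. Theorem \ref{T3} gives its expansion in Bunch--Davies functions, which was obtained in \cite{BBGMS} for $M>0$.

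The region $|X^{d+1}|<1$ of $(d+1)$-dimensional de Sitter space has $\omega=\sin x$ on $(0,\pi)$. For $M>0$ we again have uniqueness up to $c$. For $M=0$ the integral of $\omega^{-d}$ diverges at both ends. Hence \emph{the massless minimally coupled field has no $SO_0(1,d)$-invariant Hadamard function on this region, and so none on the whole de Sitter space}. Allen's theorem \cite{Allen} concerns the full group $SO_0(1,d+1)$. It has been presumed that $O(1,3)$-invariant Hadamard states exist in four dimensions (see the discussion in \cite{KL}). If they do, they cannot be defined on the whole space.

\subsection{Randall--Sundrum slabs with curved branes}

Let $\X=(0,\ell)$, $\omega=e^{-\kappa x}$ and $V=M^2$, with any real self-adjoint boundary conditions. Let $\Y$ be any globally hyperbolic spacetime, for example a cosmology or a collapsing star. The spectrum of $L$ is bounded below and consists of eigenvalues $\la_j$ growing like $j^2$, so Theorem \ref{T1} applies.

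For $\chi\neq0$, the Liouville--Green asymptotics of the eigenfunctions bound $\rho_\chi(\{\la_j\})$ above and below by positive constants. The field equation converts powers of $\la_j$ into derivatives. Theorem \ref{T2} therefore says that the tower $(W_{\la_j})$ is Hadamard in the bulk if and only if every $W_{\la_j}$ is Hadamard and
\[
\|W_{\la_j}-W^0_{\la_j}\|_{C^k(B\times B)}=O(j^{-\infty})\qquad\text{for all $k$ and all compact }B .
\]

\subsection{Minkowski branes in anti-de Sitter space}

On the Poincar\'e patch, $L$ is unitarily equivalent to $-\partial_s^2+(\nu^2-\frac14)s^{-2}$ on the half-line, where $\nu^2=M^2+d^2/4$. Let $d\ge3$. By the sharp Hardy inequality and Corollary \ref{C2}, a Poincar\'e invariant Hadamard function exists if and only if $\nu^2\ge0$. The Breitenlohner--Freedman bound \cite{BF} is thus forced without any assumption on boundary behaviour or on positivity of the energy.

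For $\nu\geq1$ the operator is essentially self-adjoint, and $W$ is unique up to $c$. For $0<\nu<1$, the extensions labelled by $\varkappa>0$ in \cite{BBGMS} have a bound state at $\la=-\varkappa^{1/\nu}$, which is known to obstruct a ground state \cite{DF}. By Theorem \ref{T3}, these resolutions occur in no invariant Hadamard function. Theorem \ref{T1} nevertheless provides a Hadamard function for each of them, and it still does so if the flat brane is replaced by any globally hyperbolic one. The flat case with $\nu=\frac12$ and $d=3$ is conformal to the model of \cite{FPD}.

\section{Conclusions}

Hadamard states that decompose on branes exist without any symmetry or analyticity of the brane. They are characterized by absolute convergence against the K\"all\'en--Lehmann weight. On Minkowski and de Sitter branes, invariance and the Hadamard condition force the decomposition, and the transverse boundary condition can be read off from the state.

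Our results concern free scalar fields and branes with $d\geq2$. When $\X$ has walls, they give no regularity at the walls. Since nonlocal boundary conditions are allowed, we also make no claim about global causal support of the commutator in that case.

\end{document}
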